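\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Dephasing of a qubit by a point-contact detector:\\
the quantum limit at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove lower bounds on the dephasing rate $\Gamma$ of a qubit measured
by a point contact at temperature $T$ and bias voltage $V$. They hold to
all orders in the coupling, for detectors of noninteracting electrons with
any number of channels and reservoirs. If $\Gamma_m$ is the measurement
rate of the best possible readout, then
$\Gamma\ge\Gamma_m\coth^2(eV/2k_{\rm B}T)$, which strengthens the usual
quantum limit $\Gamma\ge\Gamma_m$. The readout error cannot decay at a rate
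larger than $2\Gamma[1-\sech(eV/2k_{\rm B}T)]$. For two reservoirs we also
show that the lowest order formula for $\Gamma$, written in terms of the
true currents, is a lower bound on the exact rate. All three constants are
optimal.
\end{abstract}

\maketitle

Quantum information processing needs a readout, and a detector that reads
a qubit also dephases it. The standard solid-state example is an electron
in a double dot (DD) watched by a point contact (PC). Gurvitz obtained its
dephasing rate $\Gamma$ for weak tunneling at zero
temperature~\cite{gurvitz}. Rikitake {\it et al.}\ found the dependence of
$\Gamma$ on the temperature $T$ and the bias $V$ in the lowest order, and
concluded from a numerical renormalization group calculation at $V=0$ that
higher orders enhance the dephasing~\cite{rikitake}. The rate can be
expressed through scattering matrices, at weak~\cite{aleiner} and at
arbitrary~\cite{as} coupling, and it is closely related to the Fermi-edge
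singularity~\cite{fes,grant}. The general lower bound on it is the quantum
limit $\Gamma\ge\Gamma_m$, where $\Gamma_m$ is the measurement
rate~\cite{pilgram,clerk,as}. The known ways of reaching this limit require
$k_{\rm B}T\ll eV$. The loss at finite temperature has been calculated for
particular detectors, notably a tunnel junction read through its
current~\cite{korotkov,goan,skoro}. To our knowledge, it has remained open
whether stronger coupling, energy filtering, more channels or a better
readout could remove this loss.

In this paper we show that, for noninteracting electrons, they cannot. We
find the optimal quantum limit at every $T$ and $V$, starting from the
Hamiltonian and using neither a perturbation expansion nor a scattering
approximation. We also show that higher order processes never lower the
dephasing rate when the comparison is made at fixed currents. The main
tool is a determinant inequality which identifies the least dephasing
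detector with given transmission probabilities.

%
%

We put $\hbar=k_{\rm B}=e=1$ and denote the two positions of the electron
in the DD by $\sigma=\up,\dn$. As in Ref.~\cite{rikitake}, there is no
tunneling between the dots. The Hamiltonian is
\begin{equation}
 H=\frac{\epsilon_C}{2}\sigma_z
   +\sum_\sigma|\sigma\rangle\langle\sigma|\,H_\sigma,\qquad
 H_\sigma=\sum_{ij}(h+\Omega_\sigma)_{ij}\,c_i^\dagger c_j .
\end{equation}
The diagonal matrix $h$ contains the levels $\epsilon_i$ of the detector,
which lie in a band $|\epsilon_i|\le D$. The Hermitian matrices
$\Omega_\up$ and $\Omega_\dn$ are arbitrary. We measure their size by
\begin{equation}
 \kappa=\|\Omega_\up\|_1+\|\Omega_\dn\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. We work with finitely many levels,
but no estimate will depend on their number. The results therefore pass to
the continuum limit, in which $\kappa$ stays finite for a local contact.
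The model of Ref.~\cite{rikitake} has $\Omega_\dn=0$ and a constant
amplitude $\Omega$ between left and right levels in the state $\up$. For
densities of states $N_L,N_R$, its dimensionless conductance is
$\alpha=2\Omega^2N_LN_R$, and $\kappa=D\sqrt{8\alpha}$.

At $t=0$ the detector is uncorrelated with the qubit and is in the state
\begin{equation}
 \varrho\propto\exp\Big[-\sum_i(\epsilon_i-\mu_i)c_i^\dagger c_i/T\Big],
 \qquad |\mu_i|\le V/2 ,
 \label{init}
\end{equation}
with $T,V>0$. Two reservoirs correspond to $\mu_i=\pm V/2$. Since $\mu_i$
may vary from level to level, Eq.~(\ref{init}) also covers any number of
reservoirs, and any nonthermal occupation between the Fermi functions
$f_{L,R}(\epsilon)=[e^{(\epsilon\mp V/2)/T}+1]^{-1}$. We abbreviate
\begin{equation}
 v=V/2T,\qquad \tau=\tanh v,\qquad \lambda=1-\sech v .
\end{equation}

With $U_\sigma=e^{-iH_\sigma t}$, the reduced density matrix of the qubit
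obeys
\begin{equation}
 \rho_{\up\dn}(t)=\rho_{\up\dn}(0)\,e^{-i\epsilon_Ct}\,C(t),\qquad
 C=\Tr\,U_\up\varrho\,U_\dn^\dagger .
\end{equation}
The detector is left in one of the states
$\varrho_\sigma=U_\sigma\varrho\,U_\sigma^\dagger$. Their
distinguishability is described by
\begin{equation}
 F=\big\|\varrho_\dn^{1/2}\varrho_\up^{1/2}\big\|_1,\qquad
 p_{\rm err}=\tfrac12-\tfrac14\|\varrho_\up-\varrho_\dn\|_1 .
\end{equation}
The fidelity $F$ is the smallest overlap $\sum_k[p_\up(k)p_\dn(k)]^{1/2}$ of
the outcome distributions of any measurement on the detector~\cite{fuchs}.
Likewise, $p_{\rm err}$ is the smallest error probability for equally
likely qubit states. Energy-resolved, interferometric and collective
measurements are all included. The dephasing rate, the optimal measurement
rate and the error exponent are
\begin{equation}
 \Gamma=-\lim_{t\to\infty}\frac{\ln|C|}{t},\qquad
 \Gamma_m=-\lim_{t\to\infty}\frac{\ln F}{t},\qquad
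 \xi=-\lim_{t\to\infty}\frac{\ln p_{\rm err}}{t}.
\end{equation}
The continuum limit is taken first. If a limit in $t$ does not exist, the
rate means its largest limit point. For any detector one has $F\ge|C|$ and,
by Englert's duality relation~\cite{englert}, $p_{\rm err}\ge|C|^2/4$. These
give the usual limits $\Gamma_m\le\Gamma$ and $\xi\le2\Gamma$.

We first recall the lowest order. A tunnel junction carrying the currents
$I_\up$ and $I_\dn$ dephases the qubit at the
rate~\cite{gurvitz,rikitake,goan}
\begin{equation}
 \Gamma_{\rm LO}=\tfrac12\big(\sqrt{I_\up}-\sqrt{I_\dn}\big)^2\coth v .
 \label{LO}
\end{equation}
For the model of Ref.~\cite{rikitake}, $I_\dn=0$ and $I_\up=\pi\alpha V$ in
this order. The rate is then $\pi\alpha T$ at small bias and $\pi\alpha V/2$
at large bias (the factor $\pi$ is missing from the large-bias formula
printed there). When the two currents are close, counting the charge gives
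the measurement rate $(I_\up-I_\dn)^2/(8I_\up\coth v)$, which is
$\tau^2\Gamma_{\rm LO}$~\cite{korotkov}.

We now turn to arbitrary coupling. Below, $K$ denotes constants that depend
only on $D/T$ and $V/T$. Our result is the following.
{\it For all $\Omega_\up$ and $\Omega_\dn$, all states (\ref{init}) and all
$t\ge0$,}
\begin{align}
 F(t)&\ge e^{-K\kappa/T}\,|C(t)|^{\tau^2},
 \label{A}\\
 p_{\rm err}(t)&\ge\tfrac14\,e^{-K(\kappa/T+\sqrt{\kappa t})}\,
   |C(t)|^{2\lambda}.
 \label{B}
\end{align}
{\it Consequently}
\begin{equation}
 \Gamma\ge\Gamma_m\coth^2\frac{V}{2T},\qquad
 \xi\le2\Gamma\Big(1-\sech\frac{V}{2T}\Big).
 \label{rates}
\end{equation}
{\it For two reservoirs with exact stationary currents $I_\up$ and $I_\dn$,}
\begin{equation}
 \Gamma\ge\tfrac12\big(\sqrt{I_\up}-\sqrt{I_\dn}\big)^2\coth\frac{V}{2T}.
 \label{current}
\end{equation}
We have not optimized $K$. It grows quickly with $D/T$, but it drops out of
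the rates.

In the proof we put $T=1$. The Fock-space operator that acts as a matrix $A$
on every particle has trace $\det(1+A)$, and this correspondence preserves
products and adjoints~\cite{klich}. Let $P=e^{\mu-h}$,
$u_\sigma=e^{-i(h+\Omega_\sigma)t}$ and $S=u_\dn^\dagger u_\up$. We also need
$Q_s=\Tr\varrho_\dn^{1-s}\varrho_\up^s$ for $0\le s\le1$. Then
\begin{equation}
 C=\frac{\det(1+PS)}{\det(1+P)},\quad
 F=\frac{\det[1+(P^{1/2}S^\dagger PSP^{1/2})^{1/2}]}{\det(1+P)},\quad
 Q_s=\frac{\det(1+P^{s/2}S^\dagger P^{1-s}SP^{s/2})}{\det(1+P)}.
 \label{dets}
\end{equation}
From $[h,u_\sigma]=-[\Omega_\sigma,u_\sigma]$ and
$\dot S=-iu_\dn^\dagger(\Omega_\up-\Omega_\dn)u_\up$ we get
\begin{equation}
 \|[h,S]\|_1\le2\kappa,\qquad \|S-1\|_1\le\kappa t .
 \label{S}
\end{equation}
The first bound says that energy is conserved up to an error that does not
grow with time.

The first step is a reduction to two reservoirs. For each level $i$, add an
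uncoupled level $i'$ of the same energy. The occupation of $i$ can be
written as $f_L(\epsilon_i)\cos^2\phi_i+f_R(\epsilon_i)\sin^2\phi_i$.
Populate the orbital $\cos\phi_i|i\rangle+\sin\phi_i|i'\rangle$ with chemical
potential $V/2$, and the orthogonal orbital with $-V/2$. By Wick's theorem,
tracing out the added levels gives back $\varrho$. The enlargement leaves
$C$, $D$ and $\kappa$ unchanged. It cannot increase $F$ or $p_{\rm err}$,
because more measurements become available. It therefore suffices to prove
Eqs.~(\ref{A}) and (\ref{B}) for the enlarged detector. Taking the new
orbitals as the basis $|i\rangle$, we have
\begin{equation}
 P=q\,e^{vJ}=P_L\oplus P_R,\qquad q=e^{-h},
\end{equation}
where the diagonal matrix $J$ is $1$ on the left reservoir and $-1$ on the
right one.

The second step is the determinant inequality. Let $\varphi(x)\ge\sqrt{1-x}$
on $[0,1]$. In left and right blocks, write
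\begin{equation}
 S=\begin{pmatrix}r_L&d_2^\dagger\\ d_1&r_R\end{pmatrix},\qquad
 S_j=\begin{pmatrix}\varphi(d_j^\dagger d_j)&-d_j^\dagger\\
      d_j&\varphi(d_jd_j^\dagger)\end{pmatrix}\quad(j=1,2).
\end{equation}
For $\varphi=\sqrt{1-x}$, the matrix $S_j$ is a direct rotation in the sense
of Davis and Kahan~\cite{davis}: it keeps the amplitudes $d_j$ and has no
reflection phases. We claim that
\begin{equation}
 |\det(1+PS)|^2\le\det(P+S_1)\,\det(P+S_2).
 \label{key}
\end{equation}

To prove this, set $L_j=P_L+\varphi(d_j^\dagger d_j)$ and
$R_j=P_R+\varphi(d_jd_j^\dagger)$. Unitarity gives
\begin{equation}
 r_L^\dagger r_L=1-d_1^\dagger d_1,\quad
 r_Lr_L^\dagger=1-d_2^\dagger d_2,\quad
 r_R^\dagger r_R=1-d_2d_2^\dagger,\quad
 r_Rr_R^\dagger=1-d_1d_1^\dagger .
 \label{unit}
\end{equation}
Hence
\begin{equation}
 \begin{pmatrix}L_2&P_L+r_L\\ P_L+r_L^\dagger&L_1\end{pmatrix}\ge
 \begin{pmatrix}P_L&P_L\\P_L&P_L\end{pmatrix}+
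 \begin{pmatrix}(r_Lr_L^\dagger)^{1/2}&r_L\\
   r_L^\dagger&(r_L^\dagger r_L)^{1/2}\end{pmatrix}\ge0 ,
\end{equation}
where the last matrix is nonnegative by the singular value decomposition of
$r_L$. Taking the Schur complement gives
$(P_L+r_L)^\dagger L_2^{-1}(P_L+r_L)\le L_1$. In the same way,
$(P_R+r_R)^\dagger R_1^{-1}(P_R+r_R)\le R_2$. The diagonal blocks of the
nonnegative matrix $G=(P+S)^\dagger(L_2\oplus R_1)^{-1}(P+S)$ thus satisfy
\begin{equation}
 G_{LL}\le L_1+d_1^\dagger R_1^{-1}d_1,\qquad
 G_{RR}\le R_2+d_2L_2^{-1}d_2^\dagger .
\end{equation}
Fischer's inequality $\det G\le\det G_{LL}\det G_{RR}$~\cite{horn} now gives
\begin{equation}
 |\det(P+S)|^2\le
 \big[\det R_1\det(L_1+d_1^\dagger R_1^{-1}d_1)\big]
 \big[\det L_2\det(R_2+d_2L_2^{-1}d_2^\dagger)\big].
\end{equation}
The brackets are $\det(P+S_1)$ and $\det(P+S_2)$. Since
$|\det(1+PS)|=|\det(S^\dagger+P)|=|\det(P+S)|$, Eq.~(\ref{key}) follows.

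The third step reduces all determinants to $2\times2$ ones. Define
\begin{equation}
 w(\epsilon)=\frac{\cosh v}{\cosh v+\cosh\epsilon}=(f_L-f_R)\coth v,\qquad
 \eta=\frac{1-\tau^2}{12}\min_{|\epsilon|\le D}w(1-w)>0,
\end{equation}
and choose $\varphi(x)=(1-x+\eta^2x^2)^{1/2}$. This function is smooth on
$[0,1]$, with $\varphi(0)=1$ and $\varphi\ge\eta$. For matrices or numbers,
write $A\simeq A'$ if $\|A-A'\|_1\le K\kappa$. Let $g$ be a smooth function on
a compact interval containing the spectra of Hermitian matrices $A$ and $A'$.
Then
\begin{equation}
 \|g(A)Y-Yg(A')\|_1\le K_g\|AY-YA'\|_1 ,
 \label{smooth}
\end{equation}
where $K_g$ depends only on $g$ and the interval. Indeed, Duhamel's formula
gives the constant $|k|$ for $g(y)=e^{iky}$, and the general case follows by
Fourier expansion of a compactly supported extension of $g$.

With $J'=S^\dagger JS$, introduce the matrices
\begin{equation}
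 B_{C,j}=e^{-vJ/2}S_je^{-vJ/2},\quad
 B_F=\big(e^{-vJ/2}e^{-vJ'}e^{-vJ/2}\big)^{1/2},\quad
 B_Q=e^{-svJ/2}e^{-(1-s)vJ'}e^{-svJ/2}.
 \label{Bs}
\end{equation}
Each of them satisfies $\|B\|\le K$ and $B+B^\dagger\ge1/K$. By
Eqs.~(\ref{S}) and (\ref{smooth}), smooth functions of $h$ commute up to
$\simeq$ with $S$, with each $B$ and with $B^{-1}$. Therefore
\begin{equation}
 P^{1/2}S^\dagger PSP^{1/2}\simeq\big(q^{1/2}B_F^{-1}q^{1/2}\big)^2,\qquad
 P^{s/2}S^\dagger P^{1-s}SP^{s/2}\simeq q^{1/2}B_Q^{-1}q^{1/2}.
\end{equation}
These four matrices are Hermitian with spectra in $[1/K,K]$. By
Eq.~(\ref{smooth}) with $Y=1$, we may make these replacements in the
logarithms of Eq.~(\ref{dets}). Using $\det B_F=\det B_Q=\det e^{-vJ}$, and
Eq.~(\ref{key}) for $C$, we obtain
\begin{equation}
 \ln|C|\le\tfrac12\big[\Phi(B_{C,1})+\Phi(B_{C,2})\big],\quad
 \ln F\simeq\Phi(B_F),\quad \ln Q_s\simeq\Phi(B_Q),\quad
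 \Phi(B)=\ln\frac{\det(q+B)}{\det(q+e^{-vJ})}.
 \label{Phi}
\end{equation}
Here and below the estimates are uniform in $s$.

In these determinants $q$ can be treated as a number, in the sense that
\begin{equation}
 \ln\det(q+B)\simeq{\rm Re}\sum_i
   \langle i|\ln(e^{-\epsilon_i}+B)|i\rangle .
 \label{freeze}
\end{equation}
To see this, choose a constant $\ell$ so large that $E=1-B/\ell$ has norm at
most $1-1/K$. Then $q+B=(q+\ell)(1-mE)$, where $m=\ell(q+\ell)^{-1}$ has norm
less than one. Expand $\ln\det(1-mE)$ in the traces $\Tr(mE)^k/k$. Replacing
$\Tr(mE)^k$ by $\Tr m^kE^k$ costs at most $k^2\|E\|^{k-1}\|[m,E]\|_1$. These
errors sum to at most $K\kappa$, and the reordered series gives the right
side of Eq.~(\ref{freeze}).

We need one more consequence of energy conservation. Let $g(\epsilon,x)$ be
smooth on $[-D,D]\times[0,1]$, with $g(\epsilon,0)=0$. For a matrix
$0\le Y\le1$ acting on one reservoir, let
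$\langle g\rangle_Y=\sum_i\langle i|g(\epsilon_i,Y)|i\rangle$, where the sum
runs over that reservoir. Then, with constants depending on $g$,
\begin{equation}
 \langle g\rangle\equiv\langle g\rangle_{d_1^\dagger d_1}
 \simeq\langle g\rangle_{d_1d_1^\dagger}
 \simeq\langle g\rangle_{d_2^\dagger d_2}
 \simeq\langle g\rangle_{d_2d_2^\dagger}.
 \label{four}
\end{equation}
Indeed, for $a=d_1$, $d_2$ or $r_L$ and $g=xe^{ik\epsilon+ik'x}$,
\begin{equation}
 \big|\langle g\rangle_{a^\dagger a}-\langle g\rangle_{aa^\dagger}\big|
 =\big|\Tr\,(ae^{ikh}-e^{ikh}a)\,a^\dagger e^{ik'aa^\dagger}\big|
 \le2\kappa|k| .
\end{equation}
Fourier expansion of $g/x$ gives
$\langle g\rangle_{a^\dagger a}\simeq\langle g\rangle_{aa^\dagger}$ in general.
For $a=r_L$ we apply this to $g(\epsilon,1-x)-g(\epsilon,1)$. By
Eq.~(\ref{unit}) this connects $d_1^\dagger d_1$ with $d_2^\dagger d_2$, and
completes the proof of Eq.~(\ref{four}). Note that $g\ge0$ implies
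$\langle g\rangle\ge0$.

The matrices (\ref{Bs}) split into $2\times2$ blocks labeled by a number
$x\in[0,1]$. For $B_{C,j}$ this follows from the singular value decomposition
of $d_j$. For $B_F$ and $B_Q$ it follows from the normal form of two
projections~\cite{halmos}. In such a block $J={\rm diag}(1,-1)$ and,
respectively,
\begin{equation}
 S_j=\begin{pmatrix}\varphi(x)&-\sqrt x\\ \sqrt x&\varphi(x)\end{pmatrix},
 \qquad
 J'=\begin{pmatrix}1-2x&2\sqrt{x(1-x)}\\2\sqrt{x(1-x)}&2x-1\end{pmatrix}.
\end{equation}
In the first case $x$ is an eigenvalue of
$d_j^\dagger d_j\oplus d_jd_j^\dagger$. In the second it is an eigenvalue of
$(J-J')^2/4=d_1^\dagger d_1\oplus d_2d_2^\dagger$. Any remaining $1\times1$
blocks are diagonal entries of these matrices at $x=0$, or of $J'$ at $x=1$.

Let $g_L(\epsilon,x)$ and $g_R(\epsilon,x)$ be the diagonal entries of
$\ln(e^{-\epsilon}+B)$ in a block. They are real. They are also smooth on
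$0\le x\le1$, because by Cauchy's formula they depend analytically on the
diagonal entries and on the product of the off-diagonal entries of $B$ (of
$B^2$ in the case of $B_F$). The right side of Eq.~(\ref{freeze}) is the sum
of $g_L$ over the left reservoir and of $g_R$ over the right one, with $x$
replaced by the matrices just listed. The same sum at $x=0$ is
$\ln\det(q+e^{-vJ})$. We subtract it and use Eq.~(\ref{four}). Since
$g_L+g_R$ is the logarithm of a $2\times2$ determinant, the result is
\begin{equation}
 \Phi(B)\simeq\Big\langle\ln
 \frac{e^{-2\epsilon}+e^{-\epsilon}\,{\rm tr}\,B(x)+\det B(x)}
      {e^{-2\epsilon}+2e^{-\epsilon}\cosh v+1}\Big\rangle ,
 \label{trace}
\end{equation}
where $B(x)$ is the block.

For $B_{C,j}$ the block has trace $2\varphi\cosh v$ and determinant
$1+\eta^2x^2$. For $B_F$ it has trace $2\cosh v\sqrt{1-\tau^2x}$ and
determinant one. For $B_Q$ it has trace
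$2(1-x)\cosh v+2x\cosh[(1-2s)v]$ and determinant one. Call the corresponding
fractions in Eq.~(\ref{trace}) $\mathsf C$, $\mathsf F$ and $\mathsf Q_s$. We
have shown that
\begin{equation}
 \ln|C|\le\langle\ln\mathsf C\rangle+K\kappa,\qquad
 \ln F\simeq\langle\ln\mathsf F\rangle,\qquad
 \ln Q_s\simeq\langle\ln\mathsf Q_s\rangle .
 \label{reduced}
\end{equation}
From $\varphi\ge\eta$ we get $\varphi-\sqrt{1-x}\le\eta x^2$, so that
\begin{gather}
 0<\mathsf C\le\mathsf C_0+\eta x^2,\qquad
 \mathsf C_0=1-w\big(1-\sqrt{1-x}\big),\nonumber\\
 \mathsf F=1-w\big(1-\sqrt{1-\tau^2x}\big),\qquad
 \mathsf Q_s\ge\mathsf Q_{1/2}=1-\lambda wx .
 \label{scalars}
\end{gather}

The last step compares these functions. All coefficients of the series
$1-\sqrt{1-x}=x/2+x^2/8+\cdots$ are positive. With our choice of $\eta$ this
gives
\begin{equation}
 \frac{1-\mathsf F}{\tau^2}\le1-\mathsf C_0-\frac{w(1-\tau^2)x^2}{8}
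 \le1-\mathsf C .
\end{equation}
Moreover, $\mathsf C_0^2=1-wx-w(1-w)(1-\sqrt{1-x})^2$, and hence
\begin{equation}
 \mathsf C^2\le\mathsf C_0^2+3\eta x^2
 \le1-wx-\tfrac14w(1-w)x^2+3\eta x^2\le1-wx .
 \label{square}
\end{equation}
The inequality $y^a\le1-a(1-y)$, valid for $y\ge0$ and $0\le a\le1$, now gives
$\mathsf C^{\tau^2}\le\mathsf F$ and $\mathsf C^{2\lambda}\le\mathsf Q_s$.
Since $\langle\cdot\rangle$ preserves inequalities, Eq.~(\ref{reduced}) yields
\begin{equation}
 \ln F\ge\tau^2\ln|C|-K\kappa,\qquad \ln Q_s\ge2\lambda\ln|C|-K\kappa .
 \label{FQ}
\end{equation}
The first of these is Eq.~(\ref{A}).

To obtain Eq.~(\ref{B}), let $a_k,|a_k\rangle$ and $b_l,|b_l\rangle$ be the
eigenvalues and eigenvectors of $\varrho_\dn$ and $\varrho_\up$. Nussbaum and
Szko{\l}a showed that~\cite{ns}
\begin{equation}
 4p_{\rm err}\ge\sum_{kl}|\langle a_k|b_l\rangle|^2\min(a_k,b_l).
\end{equation}
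Since $Q_0=Q_1=1$, we can choose $s\in(0,1)$ with $\partial_sQ_s=0$. In the
probability distribution $|\langle a_k|b_l\rangle|^2a_k^{1-s}b_l^s/Q_s$, the
variable $z=\ln(b_l/a_k)$ then has mean zero and variance
$\partial_s^2\ln Q_s$. Using $\min(a_k,b_l)\ge a_k^{1-s}b_l^se^{-|z|}$ and
Jensen's inequality, we find
\begin{equation}
 4p_{\rm err}\ge Q_s\exp\big[-(\partial_s^2\ln Q_s)^{1/2}\big].
\end{equation}
For the positive matrix $A_s=P^{s/2}S^\dagger P^{1-s}SP^{s/2}$, differentiating
twice gives $\partial_s^2\ln\det(1+A_s)\le\|\partial_s^2A_s\|_1$. Because
\begin{equation}
 A_s-P=P^{s/2}\big[(S-1)^\dagger P^{1-s}S+P^{1-s}(S-1)\big]P^{s/2},
\end{equation}
this is at most $K\kappa t$ by Eq.~(\ref{S}). Together with Eq.~(\ref{FQ}),
this proves Eq.~(\ref{B}), and Eq.~(\ref{rates}) follows.

Next we prove Eq.~(\ref{current}). Let $y=f_L(h)-f_R(h)$, and for a unitary $u$
put ${\cal N}(u)=\frac18\|[J,u]\,y^{1/2}\|_2^2$, with the Hilbert--Schmidt norm.
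By Eq.~(\ref{four}), ${\cal N}(S)\simeq\langle(f_L-f_R)x\rangle$.
Equations~(\ref{reduced}) and (\ref{square}) therefore give
\begin{equation}
 -\ln|C|\ge\tfrac12\,{\cal N}(S)\coth v-K\kappa .
 \label{CN}
\end{equation}
The mean number of electrons transferred by $u=u_\sigma$ is
\begin{equation}
 n_\sigma=\Tr f_L(h)\,u_{RL}^\dagger u_{RL}-\Tr f_R(h)\,u_{LR}^\dagger u_{LR}.
\end{equation}
Equation~(\ref{four}) holds equally for the blocks of $u_\sigma$, so
$n_\sigma\simeq{\cal N}(u_\sigma)$. Now use the identity
$u_\dn[J,S]=[J,u_\up]-[J,u_\dn]S$. Since $SyS^\dagger\simeq y$, the triangle
inequality gives
\begin{equation}
 \sqrt{{\cal N}(S)}\ge
 \Big|\sqrt{n_\up+O(\kappa)}-\sqrt{n_\dn+O(\kappa)}\Big| .
\end{equation}
Inserting this in Eq.~(\ref{CN}) and using $I_\sigma=\lim n_\sigma/t$ proves
Eq.~(\ref{current}).

The argument has two immediate extensions. First, the detector may have been
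running for any time $t_0$ with the qubit in the state $\dn$. Then $S$ becomes
$u_\dn^\dagger(t_0+t)u_\up(t)u_\dn(t_0)$, which satisfies Eq.~(\ref{S}) with
$\kappa$ doubled. Equations~(\ref{A})--(\ref{rates}) therefore hold for a
detector that starts in a current-carrying state.

Second, counting the transferred charge uses knowledge of the initial charge,
so it is not literally a measurement on $\varrho_\sigma$. It nevertheless obeys
the same limit. For two reservoirs, with $N$ the number of electrons in the
right one, its generating function is
$Z_\sigma(\chi)=\|e^{\chi N/2}U_\sigma e^{-\chi N/2}\varrho^{1/2}\|_2^2$. The
measurement rate of Averin and Sukhorukov is
$W=-\frac12\inf_\chi\lim_{t\to\infty}t^{-1}\ln[Z_\up(\chi)Z_\dn(-\chi)]$, and they
found $W\le\Gamma$~\cite{as}. The Cauchy--Schwarz inequality gives
\begin{equation}
 [Z_\up(\chi)Z_\dn(-\chi)]^{1/2}\ge
 \big\|e^{\chi N/2}\varrho^{1/2}U_\dn^\dagger U_\up\varrho^{1/2}e^{-\chi N/2}\big\|_1 .
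\end{equation}
The right side is evaluated like $F$, with $K$ now depending on $\chi$ and with
$B_F^2=e^{-v_+J/2}e^{-v_-J'}e^{-v_+J/2}$, where $v_\pm=v\pm\chi/2$. In
$\mathsf F$ this replaces $\tau^2$ by $\tau^2-\sinh^2(\chi/2)/\cosh^2v$, which
can only increase $\mathsf F$. Taking $t\to\infty$ at each real $\chi$ gives
$W\le\tau^2\Gamma$.

We now show that the constants are optimal. Take $M$ pairs of levels at zero
energy, with one level of each pair in each reservoir. Let the two be joined by
an amplitude $\Omega$ in the state $\up$ only, and let
$\theta=\Omega t<\pi/2$. Since $h=0$, we have exactly $C=\mathsf C_0^M$,
$F=\mathsf F^M$ and $Q_{1/2}=\mathsf Q_{1/2}^M$, with $x=\sin^2\theta$. We also
have the general bound $p_{\rm err}\le Q_{1/2}/2$~\cite{audenaert}. Here
$\kappa=2M\Omega$ and $\kappa t=2M\theta$. The prefactors in Eqs.~(\ref{A}) and
(\ref{B}) thus become negligible if we let $\Omega\to0$ at fixed $\theta$, and
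then $M\to\infty$. Finally, as $\theta\to0$,
\begin{equation}
 \frac{\ln\mathsf F}{\ln\mathsf C_0}\to\tau^2,\qquad
 \frac{\ln\mathsf Q_{1/2}}{\ln\mathsf C_0}\to2\lambda .
\end{equation}
Neither exponent can therefore be lowered.

The bounds on the rates are approached by an ordinary tunnel junction. If
$\Omega_\dn=0$, then ${\cal N}(S)={\cal N}(u_\up)$. Equation~(\ref{reduced}),
with $-\ln\mathsf F\ge\tau^2wx/2$ and $-\ln\mathsf Q_{1/2}\ge\lambda wx$, gives
$\Gamma_m\ge\tau^2\Gamma_{\rm LO}$ and $\xi\ge2\lambda\Gamma_{\rm LO}$. In the
tunneling limit $\alpha\to0$ one has
$\Gamma/\Gamma_{\rm LO}\to1$~\cite{rikitake,as}, so Eqs.~(\ref{rates}) and
(\ref{current}) are all saturated.

The absence of interactions inside the detector is essential. In the example
above, replace single-electron hopping by the joint hopping of two electrons
between two left and two right levels. The two configurations that it connects
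have weights in the ratio $e^{4v}$ instead of $e^{2v}$. The same $2\times2$
calculation then gives $\ln F/\ln|C|\to\tanh^22v$, which exceeds $\tau^2$. It
is also essential that the observer has no record of the initial occupation of
the individual levels, since such a record would amount to a colder detector.

Finally we return to the role of the higher orders. For this purpose only, we
use the scattering formula~\cite{as,lll}
\begin{equation}
 \Gamma=-\int\frac{d\epsilon}{2\pi}
 \ln\big|\det(1-f+{\cal S}_\dn^\dagger{\cal S}_\up f)\big| ,
\end{equation}
where ${\cal S}_\sigma(\epsilon)$ are the scattering matrices and
$f=f_L\oplus f_R$. Consider a wide-band contact that is closed in the state
$\dn$. In the state $\up$, let it have constant transmission eigenvalues
$\sin^2\theta_j$, with $0\le\theta_j\le\pi/2$. At each energy, Eq.~(\ref{key})
with $\varphi=\sqrt{1-x}$ bounds the modulus of the determinant by
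$\prod_j\mathsf C_0(\epsilon,\sin^2\theta_j)$. The integral
$\int dz\,\ln[(\cosh z+\cosh a)/(\cosh z+\cosh b)]=a^2-b^2$, familiar from
counting statistics~\cite{lll}, then gives
\begin{equation}
 \Gamma\ge\frac{T}{2\pi}\sum_j
 \big[v^2-\arcosh^2(\cos\theta_j\cosh v)\big],
 \label{closed}
\end{equation}
where $\arcosh^2z=-\arccos^2z$ for $z<1$.

The model of Ref.~\cite{rikitake} has reflection amplitude $\cos\theta$ and
transmission amplitude $-i\sin\theta$, with $\tan^2(\theta/2)=\pi^2\alpha/2$.
For $\alpha\le2/\pi^2$ it attains Eq.~(\ref{closed}), so it is the least
dephasing contact with its transmission. At $V=0$ its rate is
$T\theta^2/2\pi$, the value expected from the Fermi-edge singularity. This is
smaller than $\pi\alpha T$, but larger than the value $T\sin^2\theta/2\pi$ that
Eq.~(\ref{LO}) gives with the true current. At fixed bare coupling, higher
orders can thus reduce the long-time rate, whereas at fixed currents
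Eq.~(\ref{current}) shows that they never do. The enhancement reported in
Ref.~\cite{rikitake} concerns the inverse half-decay time, which also contains
the initial transient.

%
%

In conclusion, we have determined the quantum limit on dephasing by a detector
of noninteracting electrons at finite temperature and bias. The efficiency
$\Gamma_m/\Gamma$ is at most $\tanh^2(eV/2k_{\rm B}T)$, and the error exponent is
at most $2\Gamma[1-\sech(eV/2k_{\rm B}T)]$. For two reservoirs, the lowest order
rate written in terms of the true currents bounds the exact rate from below. A
weakly transmitting point contact approaches all three limits, and no choice of
coupling strength, channels or energy dependence can pass them.

\begin{thebibliography}{99}

\bibitem{gurvitz} S. A. Gurvitz, Phys. Rev. B {\bf 56}, 15215 (1997).

\bibitem{rikitake} Y. Rikitake, H. Imamura, Y. Utsumi, M. Hayashi, and
H. Ebisawa, arXiv:cond-mat/0109185.

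\bibitem{aleiner} I. L. Aleiner, N. S. Wingreen, and Y. Meir, Phys. Rev. Lett.
{\bf 79}, 3740 (1997); Y. Levinson, Europhys. Lett. {\bf 39}, 299 (1997).

\bibitem{as} D. V. Averin and E. V. Sukhorukov, Phys. Rev. Lett. {\bf 95},
126803 (2005).

\bibitem{fes} B. Muzykantskii, N. d'Ambrumenil, and B. Braunecker, Phys. Rev.
Lett. {\bf 91}, 266602 (2003); D. A. Abanin and L. S. Levitov, Phys. Rev. Lett.
{\bf 94}, 186803 (2005); S. Sankar {\it et al.}, arXiv:2402.04207.

\bibitem{grant} W. Grant {\it et al.}, arXiv:2608.06550.

\bibitem{pilgram} S. Pilgram and M. B\"uttiker, Phys. Rev. Lett. {\bf 89},
200401 (2002).

\bibitem{clerk} A. A. Clerk, S. M. Girvin, and A. D. Stone, Phys. Rev. B
{\bf 67}, 165324 (2003).

\bibitem{korotkov} A. N. Korotkov, Phys. Rev. B {\bf 63}, 115403 (2001);
A. N. Korotkov and D. V. Averin, Phys. Rev. B {\bf 64}, 165310 (2001).

\bibitem{goan} H.-S. Goan, G. J. Milburn, H. M. Wiseman, and H. B. Sun, Phys.
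Rev. B {\bf 63}, 125326 (2001).

\bibitem{skoro} G. Skorobagatko, A. Bruch, S. Viola Kusminskiy, and A. Romito,
arXiv:1609.07281.

\bibitem{fuchs} C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. {\bf 3}, 345
(1995).

\bibitem{englert} B.-G. Englert, Phys. Rev. Lett. {\bf 77}, 2154 (1996).

\bibitem{klich} I. Klich, in {\it Quantum Noise in Mesoscopic Physics}, edited
by Yu. V. Nazarov (Kluwer, Dordrecht, 2003).

\bibitem{davis} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1
(1970).

\bibitem{horn} R. A. Horn and C. R. Johnson, {\it Matrix Analysis}, 2nd ed.
(Cambridge University Press, Cambridge, 2013), Sec.~7.8.

\bibitem{halmos} P. R. Halmos, Trans. Am. Math. Soc. {\bf 144}, 381 (1969).

\bibitem{ns} M. Nussbaum and A. Szko{\l}a, Ann. Stat. {\bf 37}, 1040 (2009).

\bibitem{audenaert} K. M. R. Audenaert {\it et al.}, Phys. Rev. Lett. {\bf 98},
160501 (2007).

\bibitem{lll} L. S. Levitov, H. Lee, and G. B. Lesovik, J. Math. Phys. {\bf 37},
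4845 (1996).

\end{thebibliography}

\end{document}
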